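\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\epsilon}
\def\P{\mathcal P}
\def\M{\mathcal M}
\def\CE{\mathcal E}
\def\EE{\mathbb E}
\def\hB{h_{\mathrm B}}
\def\huB{h^u_{\mathrm B}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Short proofs for unstable entropies]{Short proofs in the dimension theory of unstable entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the four theorems of Tian and Wu on the Bowen unstable topological entropy of $C^1$ partially hyperbolic diffeomorphisms: the entropy distribution principle, the variational principle for compact sets, and the upper and lower estimates for saturated sets. The variational principle comes from a maximal finite configuration of points, with no use of weighted entropy or of the Feng--Huang theorem. The lower estimate comes from gluing independent random orbit segments, with no ergodic decomposition and no Moran construction.
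\end{abstract}

\maketitle

\section{Introduction}

Bowen \cite{Bo} defined the topological entropy of an arbitrary subset of a dynamical system in the manner of Hausdorff dimension, and his notion has become a standard measure of size in multifractal analysis \cite{Pe}. Three results are used constantly in computing it. The Billingsley type theorem of Ma and Wen \cite{MW} bounds it by local entropies of a measure. The variational principle of Feng and Huang \cite{FH} shows that for compact sets the lower bounds obtained in this way are sharp. The theorem of Pfister and Sullivan \cite{PS} computes it for saturated sets under an orbit gluing hypothesis.

For a partially hyperbolic diffeomorphism one can isolate the entropy produced along the unstable foliation. Its metric form goes back to Ledrappier and Young \cite{LY}. Hu, Hua and Wu \cite{HHW} redefined it by means of finite partitions and related it to a topological counterpart. Tian and Wu \cite{TW} then introduced the Bowen unstable topological entropy of subsets and proved versions of the three results above. Ponce \cite{Po} independently obtained some of their corollaries, and Zhang, Li and Ren \cite{ZLR} studied sub-additive pressures of saturated sets.

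The proofs in \cite{TW} draw on the main arguments of \cite{FH}, \cite{HHW} and \cite{PS}. In this paper we prove all four theorems of \cite{TW} directly from the definitions. We take for granted only the basic properties of the unstable foliation, standard measure theory including conditional entropy, Birkhoff's theorem and Kolmogorov's strong law of large numbers.

\subsection{Results}
Let $M$ be a compact connected Riemannian manifold without boundary. Throughout, $f:M\to M$ is a $C^1$ \emph{partially hyperbolic diffeomorphism} (PHD): there is an invariant dominated splitting $TM=E^s\oplus E^c\oplus E^u$ in which $Df$ contracts $E^s$ and expands $E^u$. We write $\M(M)$ for the space of Borel probability measures and $\M_f(M)$ for the invariant ones. The entropies below are defined in Section 2. The theorems are due to Tian and Wu, and we keep the lettering of the arXiv version of \cite{TW}.

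\begin{TheoremA}
Let $\mu\in\M(M)$, let $Z\subset M$ be a Borel set and let $0<s<\infty$.
\begin{enumerate}
\item If $\underline h^u_\mu(f,x)\le s$ at all points of $Z$, then $\huB(f,Z)\le s$.
\item If $\mu(Z)>0$ and $\underline h^u_\mu(f,x)\ge s$ at all points of $Z$, then $\huB(f,Z)\ge s$.
\end{enumerate}
\end{TheoremA}

\begin{TheoremB}
Every nonempty compact set $K\subset M$ satisfies
\[\huB(f,K)=\sup\{\underline h^u_\mu(f):\mu\in\M(M),\ \mu(K)=1\}.\]
\end{TheoremB}

Let $V_f(x)$ be the set of limit points of the empirical measures $\CE_n(x)=\frac1n\sum_{j=0}^{n-1}\d_{f^jx}$. For $K\subset\M_f(M)$ put
\[{}^K G=\{x:V_f(x)\cap K\ne\emptyset\},\qquad G_K=\{x:V_f(x)=K\}.\]
The set $G_K$ is the \emph{saturated set} of $K$.

\begin{TheoremC}
Every nonempty $K\subset\M_f(M)$ satisfies
\[\huB(f,{}^KG)\le\sup\{h^u_\mu(f):\mu\in K\}.\]
\end{TheoremC}

In \cite{TW} the set $K$ is assumed closed, which is not needed. The two properties in the next statement are recalled in Section 5.

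\begin{TheoremD}
\begin{enumerate}
\item Every $C^1$ PHD has the unstable uniform separation property.
\item If $f$ has the $g$-almost product property and $K\subset\M_f(M)$ is nonempty, compact and connected, then
\[\hB(f,G_K)\ge\inf\{h^u_\mu(f):\mu\in K\}.\]
\end{enumerate}
\end{TheoremD}

\subsection{Comparison with earlier proofs}
The main simplifications concern Theorems B and D.

In \cite{TW}, Theorem A uses the Vitali type lemma of \cite{MW}, and Theorem B is deduced from \cite{FH}. Following Howroyd \cite{Ho}, Feng and Huang introduce a weighted entropy, prove that it equals Bowen's, and obtain a measure from the Hahn--Banach theorem. Xie, Chen and Zhou \cite{XCZ} recently replaced the Vitali argument in the comparison step by maximal separated sets, while keeping the weighted entropy. We too use maximal separated sets, one length at a time, but we need no weighted entropy. We place equal atoms on the set until no further atom is compatible with the desired upper bounds. Every point then lies in a nearly full ball, and this bounds the total mass from below. The idea of filling sets to capacity is that of Frostman's classical proof with dyadic cubes \cite[Theorem 8.8]{Ma}. Here it is applied directly to overlapping Bowen balls.

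For Theorem C we use Misiurewicz's argument \cite{Mi}, as do \cite{HHW,TW}, together with an approximation by finite partitions of the kind used for upper semicontinuity in \cite{HHW,Ya}. In the form given here it reduces to one telescoping sum.

In \cite{TW}, Theorem D(1) is proved by a Hamming distance argument. It is extended to non-ergodic measures by the ergodic decomposition of $h^u_\mu$ and a first orbit gluing. Part (2) then requires a second gluing, for which the reader is referred to \cite{PS}. A similar scheme appears in \cite{ZLR}; see \cite{FLP} for the related Moran sets. We derive both parts from one integral inequality, Proposition \ref{dual}, which holds for all invariant measures and all lengths. It has the form of the dual bound for the rate distortion function \cite{Be}, used in dynamics in \cite{LT}. The inequality multiplies over independent orbit segments, so a single random gluing suffices. From \cite{PS} we retain the idea of moving slowly through $K$ along a chain of measures.

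The paper is organized as follows. Section 2 contains the definitions and four elementary lemmas. Theorems A and B are proved in Section 3, Theorem C in Section 4, and Theorem D in Section 5.

\section{Unstable entropies}

\subsection{Unstable plaques}
The bundle $E^u$ is continuous and is tangent to an invariant continuous foliation $W^u$ with complete $C^1$ leaves \cite{HPS}. Let $d$ be the distance on $M$ and $d^u\ge d$ the distance along leaves. Let $\overline{W^u(x,\d)}$ be the closed $d^u$-ball of radius $\d$ about $x$; we call it a \emph{disc}. Put
\[\lambda=\max\|Df^{-1}|_{E^u}\|<1,\qquad L=\max\|Df|_{E^u}\|>1.\]
By compactness there is $r_0>0$ such that
\begin{equation}\label{compare}
d^u(y,z)\le r_0\quad\Longrightarrow\quad d^u(y,z)\le 2d(y,z).
\end{equation}

Fix a small $\e_0\le r_0/(4L)$, and let $\P$ be the family of finite Borel partitions of $M$ into sets of diameter at most $\e_0$. For $\a\in\P$ define
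\[\a^u(x)=\a(x)\cap\overline{W^u(x,r_0)},\qquad \P^u=\{\a^u:\a\in\P\}.\]
By \eqref{compare}, any radius between $2\e_0$ and $r_0$ gives the same sets, so they form a partition. We call its elements \emph{plaques}. We take $\e_0$ so small that the $2\e_0$-neighborhood of each $A\in\a$ lies in a foliation box whose leaf pieces have $d^u$-diameter at most $r_0$. The transverse coordinate $\pi_A$ of this box is a continuous map to a Euclidean space, and the plaques in $A$ are the fibers of $\pi_A|_A$. In particular $\a^u$ is a measurable partition.

We write $\xi\ge\zeta$ if $\xi$ refines $\zeta$, and $\a_m^n=\bigvee_{j=m}^nf^{-j}\a$, with $\a_1^0$ trivial. Let $d_n(y,z)=\max_{0\le j<n}d(f^jy,f^jz)$, and let $B_n(x,\e)$ be the closed $d_n$-ball. Using $d^u$ in place of $d$ gives the balls $B^u_n(x,\e)\subset W^u(x)$.

\begin{lemma}\label{geometry}
Let $\a\in\P$ and $\eta=\a^u$.
\begin{enumerate}
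\item For $\e\le\e_0$ we have $B_n^u(x,\e)\subset B_n(x,\e)$ and $\eta(x)\cap B_n(x,\e)\subset B^u_n(x,2\e)$.
\item $\eta\vee\a_1^n\ge f^{-n}\eta$ for all $n\ge0$.
\item The elements of $\eta\vee\a_1^{n+q}$ have $d_n$-diameter at most $2\lambda^q\e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y,z$ lie in one plaque and that $d(f^jy,f^jz)\le\e\le\e_0$ for $0\le j\le n$. Then $d^u(y,z)\le2\e$. If $j<n$ and $d^u(f^jy,f^jz)\le2\e$, then $d^u(f^{j+1}y,f^{j+1}z)\le2L\e\le r_0$, and \eqref{compare} improves this bound to $2\e$. Hence $d^u(f^ny,f^nz)\le2\e$. Iterating backwards,
\[d^u(f^jy,f^jz)\le2\lambda^{n-j}\e\qquad(0\le j\le n).\]
All three statements follow from this and $d\le d^u$.
\end{proof}

\subsection{Unstable topological entropy of subsets}
For $Y\subset M$ and $s,\e>0$ let
\[\Lambda^s_\e(Y)=\inf\sum_ie^{-sn_i},\]
the infimum being over finite or countable covers of $Y$ by balls $B_{n_i}(y_i,\e)$ with $n_i\ge1$. The \emph{Bowen entropy} of $Y$ is
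\[\hB(f,Y)=\inf\{s>0:\Lambda^s_\e(Y)=0\text{ for every }\e>0\}.\]
This agrees with the definition by strings of open sets in \cite{Pe,TW}. Indeed, a cover with sum less than $e^{-sN}$ automatically has all $n_i>N$. Moreover, a string of length $n$ from an open cover $\mathcal U$ defines a subset of a ball $B_n(\cdot,\operatorname{diam}\mathcal U)$, and each ball $B_n(\cdot,\e)$ lies in such a subset once $2\e$ is below a Lebesgue number of $\mathcal U$.

Since $\Lambda^s_\e$ is an outer measure, $\hB$ is monotone and \emph{countably stable}: the entropy of a countable union is the supremum of the entropies.

\begin{lemma}\label{often}
Let $Y\subset M$ and $s>0$.
\begin{enumerate}
\item If $\hB(f,Y)<s$, then for every $\e>0$ there is a sequence of balls $B_{n_i}(y_i,\e)$ with $\sum_ie^{-sn_i}<\infty$ that covers each point of $Y$ infinitely often. In particular $n_i\to\infty$.
\item Suppose that for every $\e>0$ there are a constant $C$ and sets $Y_n$ such that each point of $Y$ lies in infinitely many $Y_n$, and $Y_n$ is covered by at most $Ce^{sn}$ balls $B_n(\cdot,\e)$. Then $\hB(f,Y)\le s$.
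\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put together covers whose sums are less than $2^{-k}$, $k\ge1$. For (2), if $t>s$ then $\Lambda_\e^t(Y)\le C\sum_{n\ge N}e^{-(t-s)n}$ for every $N$.
\end{proof}

The \emph{Bowen unstable topological entropy} of $Z\subset M$ is
\[\huB(f,Z)=\lim_{\d\to0}\ \sup_{x\in M}\hB\big(f,Z\cap\overline{W^u(x,\d)}\big).\]

\begin{lemma}\label{plaques}
For $\eta=\a^u\in\P^u$ and $0<\d\le r_0/2$, each disc of radius $\d$ meets at most $\#\a$ plaques, and
\[\huB(f,Z)=\sup_{x\in M}\hB\big(f,Z\cap\overline{W^u(x,\d)}\big)=\sup_{P\in\eta}\hB(f,Z\cap P).\]
In particular $\huB$ is countably stable.
\end{lemma}

\begin{proof}
Two points of such a disc that lie in the same element of $\a$ lie in the same plaque. Conversely, a plaque is relatively compact in its leaf, so finitely many discs of radius $\d$ cover it. By stability the two suprema are equal, and the second does not depend on $\d$.
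\end{proof}

\subsection{Unstable metric entropy of measures}
Given $\mu\in\M(M)$ and $\eta\in\P^u$, fix a version of the conditional measures $\mu^\eta_x$. Thus $\mu_x^\eta$ is a probability measure on $\eta(x)$ that depends only on $\eta(x)$. Define
\begin{equation}\label{local}
\underline h^u_\mu(f,x)=\lim_{\e\to0}\liminf_{n\to\infty}-\frac1n\log\mu_x^\eta\big(B^u_n(x,\e)\big),
\qquad \underline h^u_\mu(f)=\int\underline h^u_\mu(f,x)\,d\mu(x).
\end{equation}
By Lemma \ref{geometry}(1) we may replace $B_n^u$ by $B_n$ in \eqref{local}, and from now on we do so. The lower limit is nondecreasing as $\e$ decreases. We prove Theorems A and B for every choice of $\eta$ and of the version. This includes the partitions subordinate to $W^u$ that are used in \cite{TW}.

For $\mu\in\M_f(M)$, the \emph{unstable metric entropy} is
\[h^u_\mu(f)=\sup_{\eta\in\P^u}\ \sup_{\gamma\in\P}\ \limsup_{n\to\infty}\frac1nH_\mu(\gamma_0^{n-1}|\eta),\]
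where $H_\mu(\gamma|\eta)=-\int\log\mu^\eta_x(\gamma(x))\,d\mu(x)$. We use the chain rule and the monotonicity of conditional entropy. We also use that $H_\mu(\gamma|\xi_n)\to H_\mu(\gamma|\xi)$ when $\gamma$ is finite and the measurable partitions $\xi_n$ increase to $\xi$ \cite{Ro}.

The next lemma is needed only for Theorem D. Its proof combines a subadditivity observation with the comparison of partitions in \cite{HHW}.

\begin{lemma}\label{alln}
For $\mu\in\M_f(M)$, $\a,\b\in\P$ and $n\ge0$,
\[h_\mu^u(f)\le\log\#\a\qquad\text{and}\qquad H_\mu(\a_0^n|\b^u)\ge n\,h^u_\mu(f)-\log\#\b.\]
\end{lemma}

\begin{proof}
Since $\b^u\vee\a\ge\a^u$, every finite partition $\xi$ satisfies
\begin{equation}\label{change}
H_\mu(\xi|\b^u)\le\log\#\a+H_\mu(\xi|\a^u).
\end{equation}
Put $\eta=\a^u$ and $a_n=H_\mu(\a_1^n|\eta)=H_\mu(\a_0^n|\eta)$. By Lemma \ref{geometry}(2) and invariance,
\[a_{n+m}=a_n+H_\mu(f^{-n}\a_1^m|\eta\vee\a_1^n)\le a_n+a_m,\]
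so $a_n/n$ converges to its infimum. The same lemma gives $\eta\vee\a_1^n\ge f^{-j}(\eta\vee\a_1^{n-j})$ for $0\le j\le n$. Hence, for $\gamma\in\P$,
\[H_\mu(\gamma_0^n|\eta)\le a_n+\sum_{j=0}^nH_\mu(f^{-j}\gamma|\eta\vee\a_1^n)\le a_n+\sum_{i=0}^nH_\mu(\gamma|\eta\vee\a_1^i).\]
By Lemma \ref{geometry}(3), the partitions $\eta\vee\a_1^i$ increase to the partition into points, so the last sum is $o(n)$. As \eqref{change} holds for every $\b$, we obtain $h^u_\mu(f)\le\inf_{n\ge1}a_n/n$. Taking $n=1$ gives the first claim. The second follows from \eqref{change} with $\a$ and $\b$ interchanged.
\end{proof}

\section{Dimension theory for unstable entropies}

The only covering argument we need is the following.

\begin{lemma}\label{packing}
Let $\nu$ be a finite Borel measure on $M$ and let $a>0$. The set $\{y:\nu(B_n(y,\e))\ge a\}$ is covered by at most $\nu(M)/a$ balls $B_n(\cdot,2\e)$.
\end{lemma}

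\begin{proof}
Take a maximal family of points of this set with mutual $d_n$-distances greater than $2\e$. The balls $B_n(\cdot,\e)$ around them are disjoint, so there are at most $\nu(M)/a$ points. By maximality, the balls $B_n(\cdot,2\e)$ around them cover the set.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A(1)]
Let $P\in\eta$ be a plaque with conditional measure $\nu$, and let $t>s$ and $\e>0$. By hypothesis, each point of $Z\cap P$ lies in infinitely many of the sets
\[Y_n=\{y:\nu(B_n(y,\e/2))\ge e^{-tn}\}.\]
By Lemma \ref{packing}, $Y_n$ is covered by at most $e^{tn}$ balls $B_n(\cdot,\e)$. So $\hB(f,Z\cap P)\le t$ by Lemma \ref{often}(2). Let $t\downarrow s$ and apply Lemma \ref{plaques}.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
It suffices to show that, for every $\mu\in\M(M)$ and every Borel set $Z$,
\begin{equation}\label{ae}
\underline h^u_\mu(f,x)\le\huB(f,Z)\quad\text{for $\mu$-a.e. }x\in Z.
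\end{equation}
Let $t>\huB(f,Z)$, and let $P$ be a plaque with conditional measure $\nu$. Given $\e>0$, take the balls $B_i=B_{n_i}(y_i,\e)$ of Lemma \ref{often}(1) for the set $Z\cap P$ and the exponent $t$. By the Borel--Cantelli lemma, $\nu$-almost every point lies in only finitely many of those $B_i$ with $\nu(B_i)\le e^{-tn_i}$. Hence $\nu$-almost every $x\in Z\cap P$ lies in infinitely many of the others, and for these
\[\nu(B_{n_i}(x,2\e))\ge\nu(B_i)>e^{-tn_i}.\]
Letting $\e\to0$ along a sequence gives $\underline h^u_\mu(f,x)\le t$ for $\nu$-a.e. $x\in Z$. Integrating over the plaques and letting $t\downarrow\huB(f,Z)$ along a sequence proves \eqref{ae}.
\end{proof}

\subsection{The variational principle}
The measure is supplied by the following Frostman lemma. Its proof works for any continuous map of a compact metric space.

\begin{proposition}\label{frostman}
Let $Y$ be compact and $0<s<\hB(f,Y)$. There are $\mu\in\M(M)$ with $\mu(Y)=1$ and constants $C,\e>0$ such that
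\[\mu(B_n(x,\e/2))\le Ce^{-sn}\qquad\text{for all }x\in M,\ n\ge1.\]
\end{proposition}

\begin{proof}
Choose $t$ with $s<t<\hB(f,Y)$, and then $\e$ with $\Lambda^t_{4\e}(Y)>0$. Fix $m\ge1$. Consider the measures $\nu=e^{-sm}(\d_{y_1}+\dots+\d_{y_p})$, with $p\ge0$ and $y_i\in Y$ not necessarily distinct, that satisfy
\begin{equation}\label{capacity}
\nu(B_n(x,\e))\le e^{-sn}\qquad\text{for all }x\in M,\ 1\le n\le m.
\end{equation}
The zero measure is one of them, and $p$ is bounded because finitely many balls $B_1(x,\e)$ cover $M$. Take such a $\nu$ with $p$ as large as possible.

Let $y\in Y$. The measure $\nu+e^{-sm}\d_y$ violates \eqref{capacity}, so $y$ lies in a ball $B=B_n(x,\e)$ with $n\le m$ and
\[\nu(B)+e^{-sm}>e^{-sn}.\]
Since $e^{-sm}\le e^{-sn}$, the ball $B$ contains an atom of $\nu$. Thus $\nu(B)\ge e^{-sm}$, and therefore
\[\nu(B_n(y,2\e))\ge\nu(B)>\tfrac12e^{-sn}.\]
Applying Lemma \ref{packing} for each $n\le m$, we obtain a cover of $Y$ with at most $2\nu(M)e^{sn}$ balls $B_n(\cdot,4\e)$ for each $n$. Hence
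\[0<\Lambda^t_{4\e}(Y)\le2\nu(M)\sum_{n\ge1}e^{-(t-s)n}.\]
So $\nu(M)\ge1/C$ with $C$ independent of $m$. The probability measure $\mu_m=\nu/\nu(M)$ on $Y$ then satisfies $\mu_m(B_n(x,\e))\le Ce^{-sn}$ for $n\le m$. Any weak$^*$ limit point $\mu$ of $(\mu_m)$ has the required properties, because $Y$ is closed and $B_n(x,\e/2)$ lies in the interior of $B_n(x,\e)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\mu(K)=1$, integrating \eqref{ae} gives $0\le\underline h^u_\mu(f)\le\huB(f,K)$. Conversely, let $0<s<\huB(f,K)$. By Lemma \ref{plaques} there is a disc $D$ of radius $r_0/2$ with $\hB(f,K\cap D)>s$. Let $\mu$ be given by Proposition \ref{frostman} for the compact set $K\cap D$. For any $\eta\in\P^u$, the disc $D$ meets only finitely many plaques. So for $\mu$-a.e. $x$ we have $\mu(\eta(x))>0$ and
\[\mu^\eta_x(B_n(x,\e/2))\le\frac{Ce^{-sn}}{\mu(\eta(x))}\qquad(n\ge1).\]
Hence $\underline h^u_\mu(f)\ge s$.
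\end{proof}

\section{Saturated sets for general PHDs}

For $F\subset\M(M)$ let $M_{n,F}=\{x:\CE_n(x)\in F\}$.

\begin{proposition}\label{upper}
If $\mu\in\M_f(M)$ and $s>h^u_\mu(f)$, then $\mu$ has an open neighborhood $F$ in $\M(M)$ such that
\[\huB\big(f,\{x:\CE_n(x)\in F\text{ for infinitely many }n\}\big)\le s.\]
\end{proposition}

\begin{proof}
Take $\a\in\P$ whose elements have $\mu$-null boundaries, and put $\eta=\a^u$. By the definition of $h^u_\mu(f)$ there is $k\ge1$ with $H_\mu(\a_1^k|\eta)<ks$.

We first replace $\eta$ by a finite partition. Cut each $A\in\a$ by the $\pi_A$-preimages of the dyadic cubes of generation $m$. Translate the dyadic grid beforehand so that the preimages of all faces are $\mu$-null; this excludes only countably many shifts in each coordinate. The resulting finite partitions have $\mu$-null boundaries and increase to $\eta$. Hence one of them, $\b\le\eta$, satisfies $H_\mu(\a_1^k|\b)<ks$. Since $\mu$ is invariant, $\a_1^k$ also has $\mu$-null boundaries. So the function $\sigma\mapsto H_\sigma(\a_1^k|\b)$ on $\M(M)$ is continuous at $\mu$. Choose a convex open neighborhood $F$ of $\mu$ on which it is less than $ks$.

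Fix $P\in\eta$ and $n\ge1$ with $P\cap M_{n,F}\neq\emptyset$. Form a set $E$ by choosing one point from each nonempty intersection of $P\cap M_{n,F}$ with an element of $\a_1^n$. Let $\nu$ be the uniform probability measure on $E$, and let $H_j=H_\nu(\a_1^j)$. Then $H_j=\log\#E$ for $j\ge n$, and $H_j\le j\log\#\a$ for all $j$. By Lemma \ref{geometry}(2), $\a_1^j$ refines $f^{-j}\b$ on $P$. Therefore
\[H_{j+k}-H_j=H_\nu(f^{-j}\a_1^k|\a_1^j)\le H_{f^j_*\nu}(\a_1^k|\b).\]
The measure $\bar\nu=\frac1n\sum_{j<n}f^j_*\nu$ is the average of $\CE_n(y)$ over $y\in E$, so it lies in $F$. Sum over $0\le j<n$ and use that conditional entropy of finite partitions is concave in the measure:
\[k\log\#E-k^2\log\#\a\le\sum_{i=0}^{k-1}(H_{n+i}-H_i)=\sum_{j=0}^{n-1}(H_{j+k}-H_j)\le nH_{\bar\nu}(\a_1^k|\b)<nks.\]
Thus $P\cap M_{n,F}$ meets at most $(\#\a)^ke^{sn}$ elements of $\a_1^n$.

Given $\e>0$, choose $q$ with $2\lambda^q\e_0\le\e$. By Lemma \ref{geometry}(3), the set $Y_n=P\cap M_{n+q,F}$ is covered by at most $(\#\a)^ke^{sq}e^{sn}$ balls $B_n(\cdot,\e)$. Lemmas \ref{often}(2) and \ref{plaques} finish the proof.
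\end{proof}

\begin{proof}[Proof of Theorem C]
Let $s>\sup_{\mu\in K}h^u_\mu(f)$. As $\M(M)$ is second countable, countably many of the neighborhoods in Proposition \ref{upper} cover $K$. If $x\in{}^KG$, then $\CE_n(x)$ visits one of them infinitely often. Countable stability gives $\huB(f,{}^KG)\le s$.
\end{proof}

\section{Uniform separation and the $g$-almost product property}

For $y,z\in M$ put
\[D^\e_n(y,z)=\#\{0\le j<n:d(f^jy,f^jz)>\e\}.\]
A set is \emph{$(\rho,n,\e)$-separated} if $D^\e_n(y,z)\ge\rho n$ for any two of its distinct points. A subset of a leaf is \emph{$(\rho,n,\e)$ $u$-separated} if this holds with $d^u$ in place of $d$. Since $d\le d^u$, the first condition implies the second. Let $N^u(F;\e,n,\rho,x,\d)$ be the largest cardinality of a $(\rho,n,\e)$ $u$-separated subset of $\overline{W^u(x,\d)}\cap M_{n,F}$.

The \emph{unstable uniform separation property} \cite{TW,ZLR} asks that for each $\kappa>0$ there be $\rho,\e>0$ such that, for every ergodic $\mu$, every neighborhood $F$ of $\mu$ and every $\d>0$,
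\[\esssup_{x\sim\mu}N^u(F;\e,n,\rho,x,\d)\ge e^{n(h^u_\mu(f)-\kappa)}\qquad\text{for all large }n.\]

The \emph{$g$-almost product property} \cite{PS} involves a function $g$ with $g(n)/n\to0$ and a function $m:(0,\infty)\to\mathbb N$. It asks that for any points $x_1,\dots,x_k$, any $\e_1,\dots,\e_k>0$ and any integers $n_j\ge m(\e_j)$ there be $z\in M$ with
\[D^{\e_j}_{n_j}\big(x_j,f^{n_1+\dots+n_{j-1}}z\big)\le g(n_j)\qquad(1\le j\le k).\]
These are closed conditions on $z$, so by compactness the property extends to infinite sequences. We do not use the monotonicity of $g$ and $m$ assumed in \cite{PS}.

\subsection{An integral inequality}
Constants independent of the measure come from the familiar device of averaging over radii.

\begin{lemma}\label{thin}
There is $l\in\mathbb N$ such that for each $\theta>0$ there is $\e>0$ with the following property. For every $\mu\in\M(M)$ there are $\a\in\P$ with $\#\a\le l$ and a Borel set $U$ with $\mu(U)\le\theta$ such that $\a(y)=\a(z)$ whenever $y\notin U$ and $d(y,z)\le\e$.
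\end{lemma}

\begin{proof}
Let $p_1,\dots,p_l$ be $\e_0/4$-dense in $M$, and put $\e=\theta\e_0/(8l)$. For $r\in[\e_0/4,\e_0/2]$, partition the points $y$ according to the first $i$ with $d(y,p_i)\le r$, and let
\[U_r=\{y:|d(y,p_i)-r|\le\e\text{ for some }i\}.\]
This partition and this set have all the required properties except perhaps the bound on the measure. Each $y$ belongs to $U_r$ for a set of $r$ of length at most $2l\e$. So the average of $\mu(U_r)$ over $r$ is at most $8l\e/\e_0=\theta$, and some $r$ will do.
\end{proof}

\begin{proposition}\label{dual}
For each $\kappa>0$ there are $\e,t>0$ with the following property. For each $\eta\in\P^u$ there is $C>0$ such that, for every $\mu\in\M_f(M)$ and $n\ge1$, some measurable function $J=J_{\mu,n}$ satisfies
\begin{equation}\label{mean}
|J|\le Cn,\qquad\int J\,d\mu\ge n(h^u_\mu(f)-\kappa)-C,
\end{equation}
and
\begin{equation}\label{moment}
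\int e^{J(y)-tD_n^\e(y,z)}\,d\mu^\eta_x(y)\le1\qquad\text{for all }x,z\in M.
\end{equation}
\end{proposition}

\begin{proof}
Take $l$ from Lemma \ref{thin} and choose $t>0$ with $1+le^{-t}\le e^{\kappa/2}$. Let $\e$ correspond to $\theta=\kappa/(2t)$. Given $\eta=\b^u$ and $\mu$, take $\a$ and $U$ from that lemma and set
\begin{gather*}
I(y)=-\log\mu^\eta_y(\a_0^{n-1}(y)),\qquad V(y)=\#\{0\le j<n:f^jy\in U\},\\
J=\min\{I,\,n\log l\}-tV-n\kappa/2.
\end{gather*}
Clearly $|J|\le n(\log l+t+\kappa/2)$. By the definition of $I$,
\begin{equation}\label{cell}
\int_Ae^I\,d\mu^\eta_x\le1\qquad\text{for every }A\in\a_0^{n-1}.
\end{equation}
Hence $\int e^I\,d\mu\le l^n$. Since $(I-n\log l)^+\le l^{-n}e^I$, truncating $I$ lowers its integral by at most $1$. Lemma \ref{alln} gives
\[\int I\,d\mu=H_\mu(\a_0^{n-1}|\eta)\ge n\,h^u_\mu(f)-\log l-\log\#\b,\]
and $t\int V\,d\mu\le n\kappa/2$ by invariance. This proves \eqref{mean}, with $C$ independent of $\mu$ and $n$.

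Fix $z$. For $A\in\a_0^{n-1}$ and $y\in A$, the number $\Delta(A)$ of $j<n$ with $\a(f^jy)\ne\a(f^jz)$ depends only on $A$. By Lemma \ref{thin}, $\Delta(A)\le V(y)+D_n^\e(y,z)$. So by \eqref{cell}, the integral in \eqref{moment} is at most
\[e^{-n\kappa/2}\sum_{A\in\a_0^{n-1}}e^{-t\Delta(A)}\le e^{-n\kappa/2}(1+le^{-t})^n\le1.\qedhere\]
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[Proof of Theorem D(1)]
Given $\kappa$, take $\e,t$ from Proposition \ref{dual} and put $\rho=\kappa/t$. Let $\mu$ be ergodic, $F$ an open neighborhood of $\mu$, and $\d>0$. Choose $\eta=\b^u$ with $\operatorname{diam}\b\le\d/2$, so that $\eta(x)\subset\overline{W^u(x,\d)}$ for all $x$. Write $h=h^u_\mu(f)$, $J=J_{\mu,n}$ and $S=M_{n,F}$.

By Birkhoff's theorem $\mu(S)\to1$ as $n\to\infty$. So \eqref{mean} gives $\int_SJ\,d\mu\ge n(h-\kappa)-o(n)$. By Jensen's inequality, for large $n$,
\[\int_Se^J\,d\mu\ge\mu(S)\exp\Big(\frac1{\mu(S)}\int_SJ\,d\mu\Big)\ge e^{n(h-2\kappa)}.\]
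Hence $\int_Se^J\,d\mu^\eta_x\ge e^{n(h-2\kappa)}$ for a set of $x$ of positive measure. For such $x$, let $\Gamma$ be a maximal $(\rho,n,\e)$-separated subset of $S\cap\eta(x)$. Every $y\in S\cap\eta(x)$ satisfies $tD_n^\e(y,z)<\kappa n$ for some $z\in\Gamma$. By \eqref{moment},
\[e^{n(h-2\kappa)}\le e^{\kappa n}\sum_{z\in\Gamma}\int e^{J(y)-tD^\e_n(y,z)}\,d\mu^\eta_x(y)\le e^{\kappa n}\,\#\Gamma.\]
Thus $N^u(F;\e,n,\rho,x,\d)\ge e^{n(h-3\kappa)}$. As $\kappa$ was arbitrary, this proves (1).
\end{proof}

We use Kolmogorov's strong law in the following form \cite[Chapter IV, \S3]{Sh}. If the random variables $\xi_j$ are independent, $0<T_j\uparrow\infty$ and $\sum_j\operatorname{Var}(\xi_j)/T_j^2<\infty$, then $T_k^{-1}\sum_{j\le k}(\xi_j-\EE\xi_j)\to0$ almost surely. We take
\[T_k=1+2+\dots+k,\qquad T_0=0,\]
so the variance condition holds whenever $|\xi_j|\le Cj$.

\begin{proof}[Proof of Theorem D(2)]
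Let $h=\inf_{\mu\in K}h^u_\mu(f)$. Fix $\kappa>0$ and any $\eta\in\P^u$, and take $\e,t,C$ from Proposition \ref{dual}. Metrize $\M(M)$ by the norm $\|\sigma\|=\sum_{p\ge1}2^{-p}|\int\varphi_p\,d\sigma|$, where $(\varphi_p)$ is dense in the unit ball of $C(M)$.

\smallskip
\emph{Step 1: a sequence of measures.}
Since $K$ is compact and connected, for each $q$ there is a finite chain in $K$ with steps less than $1/q$ that starts and ends at a fixed point and is $1/q$-dense in $K$. Concatenating these chains gives a sequence $(\nu_i)$ whose limit set is $K$ and for which $\|\nu_i-\nu_{i-1}\|\to0$. Put
\[\mu_j=\nu_i\quad\text{for }i!\le j<(i+1)!,\qquad\bar\mu_k=\frac1{T_k}\sum_{j\le k}j\mu_j.\]
If $i!\le k<(i+1)!$, the terms of $\bar\mu_k$ with $j<(i-1)!$ have total weight at most $i^{-2}$, and every other $\mu_j$ is $\nu_{i-1}$ or $\nu_i$. So $\|\bar\mu_k-\nu_i\|\to0$, and the limit set of $(\bar\mu_k)$ is $K$.

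\smallskip
\emph{Step 2: random gluing.}
Let $x_1,x_2,\dots$ be independent random points, $x_j$ having law $\mu_j$, and write $J_j=J_{\mu_j,j}$. By invariance, $\int\varphi_p\,d\CE_j(x_j)$ has mean $\int\varphi_p\,d\mu_j$. Apply the strong law to $j\int\varphi_p\,d\CE_j(x_j)$ for each $p$, and to $J_j(x_j)$. In view of \eqref{mean}, almost surely
\begin{equation}\label{lln}
\Big\|\frac1{T_k}\sum_{j\le k}j\CE_j(x_j)-\bar\mu_k\Big\|\to0,\qquad
\liminf_{k\to\infty}\frac1{T_k}\sum_{j\le k}J_j(x_j)\ge h-\kappa.
\end{equation}

Choose $\e_j\to0$ so slowly that $m(\e_j)\le j$ for all $j$ from some $j_0$ on. Glue the orbit segments of length $j$ starting at $x_j$, for $j\ge j_0$, and pull the resulting point back by $f^{T_{j_0-1}}$. For every outcome this gives a point $z$ with $D_j^{\e_j}(x_j,f^{T_{j-1}}z)\le g(j)$ for $j\ge j_0$. In particular,
\begin{equation}\label{shadow}
\sum_{j\le k}D^r_j(x_j,f^{T_{j-1}}z)=o(T_k)\qquad\text{for every }r>0.
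\end{equation}
We will not need $z$ to depend measurably on the outcome. If \eqref{lln} holds, then \eqref{shadow} and the uniform continuity of each $\varphi_p$ give $\|\CE_{T_k}(z)-\bar\mu_k\|\to0$. Since $T_{k+1}/T_k\to1$, it follows that $z\in G_K$.

\smallskip
\emph{Step 3: the entropy bound.}
Suppose that $\hB(f,G_K)<s<h-\kappa$. By Lemma \ref{often}(1) there are balls $B_{n_i}(y_i,\e/2)$ with $\sum_ie^{-sn_i}<\infty$ that cover each point of $G_K$ infinitely often. Let $k_i$ be the largest $k$ with $T_k\le n_i$, so that $T_{k_i}/n_i\to1$. Define the random variables
\[W_i=\sum_{j\le k_i}\Big(J_j(x_j)-tD^\e_j\big(x_j,f^{T_{j-1}}y_i\big)\Big).\]
Integrating \eqref{moment} over $x$ and using independence, we get $\EE\,e^{W_i}\le1$. So $\sum_ie^{W_i-sn_i}$ has finite expectation, and almost surely
\begin{equation}\label{small}
W_i<sn_i\qquad\text{for all large }i.
\end{equation}

Fix an outcome satisfying \eqref{lln} and \eqref{small}, and let $z\in G_K$ be its point from Step 2. For infinitely many $i$ we have $z\in B_{n_i}(y_i,\e/2)$. For these $i$, the triangle inequality gives
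\[D_j^\e(x_j,f^{T_{j-1}}y_i)\le D_j^{\e/2}(x_j,f^{T_{j-1}}z)\qquad(j\le k_i).\]
By \eqref{lln} and \eqref{shadow}, $W_i\ge(h-\kappa-o(1))n_i$ along these $i$, which contradicts \eqref{small}. Hence $\hB(f,G_K)\ge h-\kappa$ for every $\kappa>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} T. Berger, \emph{Rate Distortion Theory: A Mathematical Basis for Data Compression}, Prentice-Hall, 1971.

\bibitem{Bo} R. Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} \textbf{184} (1973), 125--136.

\bibitem{FLP} A.-H. Fan, L. Liao and J. Peyri\`ere, Generic points in systems of specification and Banach valued Birkhoff ergodic average, \emph{Discrete Contin. Dyn. Syst.} \textbf{21} (2008), 1103--1128.

\bibitem{FH} D.-J. Feng and W. Huang, Variational principles for topological entropies of subsets, \emph{J. Funct. Anal.} \textbf{263} (2012), 2228--2254.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

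\bibitem{Ho} J. D. Howroyd, On dimension and on the existence of sets of finite positive Hausdorff measure, \emph{Proc. London Math. Soc.} (3) \textbf{70} (1995), 581--604.

\bibitem{HHW} H. Hu, Y. Hua and W. Wu, Unstable entropies and variational principle for partially hyperbolic diffeomorphisms, \emph{Adv. Math.} \textbf{321} (2017), 31--68.

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Part II, \emph{Ann. of Math.} \textbf{122} (1985), 540--574.

\bibitem{LT} E. Lindenstrauss and M. Tsukamoto, Double variational principle for mean dimension, \emph{Geom. Funct. Anal.} \textbf{29} (2019), 1048--1109.

\bibitem{MW} J.-H. Ma and Z.-Y. Wen, A Billingsley type theorem for Bowen entropy, \emph{C. R. Math. Acad. Sci. Paris} \textbf{346} (2008), 503--507.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

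\bibitem{Mi} M. Misiurewicz, A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space, \emph{Ast\'erisque} \textbf{40} (1976), 147--157.

\bibitem{Pe} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, Univ. of Chicago Press, 1997.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007), 929--956.

\bibitem{Po} G. Ponce, Unstable entropy of partially hyperbolic diffeomorphisms along non-compact subsets, arXiv:1808.07131.

\bibitem{Ro} V. A. Rokhlin, Lectures on the entropy theory of measure-preserving transformations, \emph{Russian Math. Surveys} \textbf{22} (1967), no. 5, 1--52.

\bibitem{Sh} A. N. Shiryaev, \emph{Probability}, 2nd ed., Springer, 1996.

\bibitem{TW} X. Tian and W. Wu, Unstable entropies and dimension theory of partially hyperbolic systems, \emph{Nonlinearity} \textbf{35} (2022), 658--680; arXiv:1811.03797.

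\bibitem{XCZ} Y. Xie, E. Chen and X. Zhou, Entropy scales in topological dynamical systems, arXiv:2608.10460.

\bibitem{Ya} J. Yang, Entropy along expanding foliations, \emph{Adv. Math.} \textbf{389} (2021), 107893.

\bibitem{ZLR} W. Zhang, Z. Li and X. Ren, Sub-additive unstable topological pressure on saturated subsets, arXiv:2203.10279.

\end{thebibliography}

\end{document}
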